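\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\bH}{\mathbf H}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GSp}{GSp}
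\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ree}{Re}
\title[Whittaker inductions of the trilinear model]{Multiplicity one for Whittaker inductions of the trilinear model over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\begin{document}

\begin{abstract}
The Ginzburg--Rallis model and its unitary similitude analogue belong
to a family of seven models of Wan and Zhang, each of which has one
form for every quaternion algebra. We prove multiplicity at most one
for all of these forms, over every local field of characteristic
different from two. The representation is arbitrary, except that for
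the split group $E_7$ over a non-Archimedean field we assume it to be
unitarizable; in characteristic zero a theorem of Ge removes this
restriction. We first show that a relative character is determined by
its restriction to the open Bruhat cell. Over an Archimedean field the
analytic input is the Casimir operator. Over a non-Archimedean field
we prove a substitute for it, using characters of small compact open
subgroups. The open cell reduces to the trilinear model, and the
Gelfand--Kazhdan criterion leads to the bound.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a reductive group over a local field $F$, let $S$ be a
closed subgroup, and let $\eta$ be a character of $S$. For a
representation $\pi$ of $G$ put\footnote{Representations are smooth
if $F$ is non-Archimedean. If $F$ is Archimedean they are
Casselman--Wallach representations, and functionals are continuous.}
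\[
 m(\pi,\eta)=\dim\Hom_S(\pi,\eta).
\]
The bound $m(\pi,\eta)\le1$ for irreducible $\pi$ is the local
statement that makes an automorphic period Eulerian. A basic example
is the trilinear model, in which $S$ is the diagonal subgroup of
$\GL_2(F)^3$~\cite{Prasad}. Wan and Zhang~\cite[Table~1]{WZ} list
seven larger models obtained from it by Whittaker induction, numbered
4 to 10. The first is the Ginzburg--Rallis model~\cite{GR} and the
last lives on $E_7$. Their conjecture on central $L$-values involves
one form of each model for every quaternion algebra, so uniqueness is
needed for all forms and at all places. In this paper we treat the
whole family by one argument.

\subsection{Related work}

All the fields in this paragraph have characteristic zero. Uniqueness
for Model~4 is due to Nien~\cite{Nien} for the $p$-adic quaternionic
form, to Jiang, Sun and Zhu~\cite{JSZ} over $\R$ and $\C$, and to
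Jiang, Li and Xi~\cite{JLX} for the split $p$-adic form. Ge, Mukherjee
and Zhai~\cite[Theorem~1.1]{GMZ} proved it for both forms of Model~5,
the unitary similitude model; their paper is our starting point.
Ge~\cite[Theorem~1.1]{Ge} proved it for the split forms of
Models~6--10 over $p$-adic fields. These proofs examine the double
cosets of each model separately, and for $E_7$ the analysis begins
with a calculation on $52\,416$ relative positions. For tempered
representations, multiplicity formulas for Models~4--9 over $p$-adic
fields and $\C$ appear in~\cite{WZ}. Model~8 is related by triality to
a Bessel model, which gives another approach to some of its cases.
The reductive Models~1--3 of~\cite{WZ} are not considered here;
see~\cite{Ge12} for the first two.

Our method draws on several earlier ideas. The use of the Casimir
operator to exclude small Bruhat cells is due to
Shalika~\cite{Shalika} and was developed for these models
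in~\cite{JSZ,GMZ}. Aizenbud, Gourevitch and Sayag~\cite{AGS}, building
on Howe~\cite{Howe}, showed that $p$-adic relative characters have
nilpotent wave front set. This was applied to supports
in~\cite{AGK,JLX,Ge}. We add a non-Archimedean counterpart of
Shalika's transversality argument, Proposition~\ref{prop:support}(B).
Its proof uses the subgroups by which Rodier~\cite{RodierChar}
approximates a Whittaker character. Our treatment of the open cell
follows~\cite{Prasad,JSZ,GMZ}.

\subsection{Main results}

Each model comes from a parabolic subgroup $P=MU$ whose Levi factor
has type $A_1^3$. The table gives the quasi-split group and the simple
roots of $M$, in Bourbaki's numbering.
\begin{center}
\begin{tabular}{clll}
\toprule
Model & Group & Diagram & Simple roots of $M$\\
\midrule
4 & $\GL_6$ & $A_5$ & $1,3,5$\\
5 & $\GU_6$ & ${}^2A_5$ & $1,3,5$\\
6 & $\GSp_{10}$ & $C_5$ & $1,3,5$\\
7 & $\GSp_6\times\GL_2$ & $C_3\times A_1$ & $1,3$ and the node of $A_1$\\
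8 & $\GSO_8\times\GL_2$ & $D_4\times A_1$ & $1,3$ and the node of $A_1$\\
9 & $\GSO_{12}$ & $D_6$ & $1,3,5$\\
10 & $E_7^{\mathrm{ad}}$ & $E_7$ & $2,5,7$\\
\bottomrule
\end{tabular}
\end{center}
A generic character $\xi$ of $U$ is fixed by a subgroup $H\subset M$
which, modulo the center of $G$, is a diagonal copy of $\PGL_2(F)$.
Twisting by a quaternion algebra $D$ replaces this copy by
$D^\times/F^\times$ and $G$ by an inner form. The details are in
Section~\ref{subsec:models}. We put $S=HU$ and
$\eta=\omega\otimes\xi$, where $\omega$ is any character of $H$.

\begin{theorem}\label{thm:main}
Let $F$ be a local field of characteristic different from two. Let
$(G,S)$ be the form of one of Models~4--10 attached to a quaternion
algebra $D$ over $F$, split or not, and let $\pi$ be an irreducible
representation of $G$. If $F$ is non-Archimedean and $G$ is split of
type $E_7$, assume that $\pi$ is unitarizable. Then
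\[
 \dim\Hom_S(\pi,\eta)\le1.
\]
\end{theorem}

The theorem contains~\cite[Theorem~1.1]{GMZ} and extends it to local
fields of odd characteristic. Beyond the results recalled above, it
covers Models~6--10 over $\R$ and $\C$, their quaternionic forms over
$p$-adic fields, and all seven models in odd characteristic.

For the split group $E_7^{\mathrm{ad}}$ over a $p$-adic field,
\cite[Theorem~1.1]{Ge} gives the bound for every irreducible $\pi$
when $\omega=1$. Each character of $H$ extends to this group, so
twisting gives it for all $\omega$. Combining the two results we get
the following statement, which is our only use of~\cite{Ge}.

\begin{corollary}
Over a local field of characteristic zero, $m(\pi,\eta)\le1$ for every
form of each of Models~4--10 and every irreducible $\pi$.
\end{corollary}

Two cases are left open. We prove nothing in characteristic two. For
non-unitarizable representations of split $E_7$ in odd characteristic
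we prove only that $m(\pi,\eta)\,m(\pi^\vee,\eta^{-1})\le1$.

Theorem~\ref{thm:main} rests on two results about distributions. Let
$\tau$ be the anti-involution of Lemma~\ref{lem:theta}, which carries
$P$ to the opposite parabolic subgroup $P^-$, and let $O=PP^-$ be the
open cell. The \emph{finite} distributions, defined in
Section~\ref{subsec:dist}, include all relative characters of
irreducible representations. Both results hold for every model, form
and field in Theorem~\ref{thm:main}, including split $E_7$.

\begin{theorem}\label{thm:cell}
Let $J$ be a finite distribution on $G$ such that
$J(ux\tau(u'))=\xi(u)\xi(u')J(x)$ for $u,u'\in U$. If $J$ vanishes on
$O$, then $J=0$.
\end{theorem}

\begin{theorem}\label{thm:symmetry}
Let $J$ be a finite distribution on $G$, tempered if $F$ is
Archimedean, such that
\begin{equation}\label{eq:equiv}
 J(sx\tau(s'))=\eta(s)\eta(s')J(x),\qquad s,s'\in S.
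\end{equation}
Then $J$ is $\tau$-invariant.
\end{theorem}

\subsection{Outline of the proof}

\paragraph{\textbf{1. Functions vanishing on the support.}}
If an analytic function vanishes on the support of a finite
distribution, its gradient there is nilpotent. If the distribution is
equivariant under $U^-$ and the function comes from $G/P^-$, then its
derivative along a certain left-invariant vector field also vanishes
on the support. These two facts are the only analysis needed on the
boundary.

\paragraph{\textbf{2. The boundary.}}
At a point of the support in a largest double coset, we apply Step~1
first to the equations of the double coset, and then to the equations
that this produces. The result is two conditions on a pair of
parabolic subalgebras. A short argument with roots shows that they
force the pair to be opposite. It takes place over $\bar F$, so it
applies to all forms at once.

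\paragraph{\textbf{3. The open cell.}}
On $O$ the symmetry reduces to the fact that an $\SO_3$-invariant
distribution on pairs of vectors is $\OO_3$-invariant.

\paragraph{\textbf{4. From symmetry to multiplicity one.}}
The Gelfand--Kazhdan criterion bounds a product of two multiplicities.
They are equal if $\pi$ is unitarizable or if $G$ has a dualizing
involution. For the non-Archimedean quaternionic forms we use instead
the exactness of the functor of $(S,\eta)$-coinvariants.

\subsection{Organization of the paper}

Section~\ref{sec:background} constructs the models and states the
support proposition of Step~1. Section~\ref{sec:orbits} deduces
Theorems~\ref{thm:cell} and~\ref{thm:symmetry} from it.
Sections~\ref{sec:padic} and~\ref{sec:real} prove the support
proposition and Theorem~\ref{thm:main} for the two kinds of field.

\section{Notation and background}\label{sec:background}

\subsection{The models}\label{subsec:models}

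Throughout, $\operatorname{char}F\ne2$, $F_s\subset\bar F$ are a
separable and an algebraic closure, and $\psi$ is a nontrivial unitary
character of $F$. Bold letters denote algebraic groups, plain letters
their $F$-points, and Gothic letters their Lie algebras.

Let $\bG$ be a group in the table and $\bZ$ its center. Then $\bZ$ is
an induced torus, so $G\to(\bG/\bZ)(F)$ is onto. Fix a nondegenerate
invariant symmetric bilinear form $B$ on $\g$. For $\GL_n$ take the
trace form. For a similitude group take the trace form on the Lie
algebra of the isometry group, extended orthogonally by a nonzero form
on the complementary line $F\cdot1$. For $E_7$ take the form normalized
by the root lattice, whose discriminant is $2$. A nilpotent element
$X$ lies in the nilradical of a Borel subalgebra over $\bar F$, so
$B(X,X)=0$.

Call the three simple roots of $\bM$ \emph{black}. Each of the other
simple roots is adjacent either to two black roots, when we call it a
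\emph{link}, or to none, when we call it \emph{free}. If $\alpha$ is a
link and $\beta$ is an adjacent black root, then
$\langle\alpha,\beta^\vee\rangle=-1$. In a connected diagram the black
roots and links form a chain
$\beta_1,\alpha_1,\beta_2,\alpha_2,\beta_3$. In Models~7 and~8 there
is one link, and one black root is isolated. The free roots are node
$4$ of $D_4$, node $6$ of $D_6$, and nodes $3,1$ of $E_7$; in each case
they form a chain attached to a link.

Let $\rho$ be the cocharacter of $\bG/\bZ$ with value $0$ on the black
roots and $1$ on the other simple roots. It defines a grading
$\g=\bigoplus\g_i$, with $\mm=\g_0$ and $\uu=\g_{\ge1}$. Over $F_s$,
the $\bM$-module $\g_1$ is the sum of the root spaces of the free roots
and of one module $V_\alpha\simeq\mathrm{std}\boxtimes\mathrm{std}$ for
each link $\alpha$. A linear form $\chi$ on $\g_1$ defines a
homomorphism $\bU\to\mathbb G_a$ and a linear form on $\uu$, which we
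also denote by $\chi$. It is \emph{generic} if it is nonzero on each
free root space and, for each link $\alpha$ with black neighbors
$\beta,\beta'$, the matrix
\begin{equation}\label{eq:matrix}
 \begin{pmatrix}\chi(e_\alpha)&\chi(e_{\alpha+\beta})\\
 \chi(e_{\alpha+\beta'})&\chi(e_{\alpha+\beta+\beta'})\end{pmatrix}
\end{equation}
is invertible. Here the root vectors $e_\delta$ form a tensor basis of
$V_\alpha$. Genericity does not depend on the choice of a maximal torus
and positive roots in $\bM$.

Over $F_s$ we have $\bM/Z(\bM)\simeq\PGL_2^3$, and the simple roots
that are not black form a basis of the characters of $Z(\bM)/\bZ$.
The matrix~\eqref{eq:matrix} identifies the two adjacent factors
$\PGL_2$, and the graph of this identification is the stabilizer of
the line through $\chi|_{V_\alpha}$. Hence a generic $\chi$ is fixed by
an embedding $j:\PGL_2\to\bM/\bZ$ whose three projections are
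isomorphisms. Since all automorphisms of $\PGL_2$ are inner, the same
description shows that
\begin{equation}\label{eq:rigid}
 \text{$\bM/\bZ$ acts simply transitively on the pairs $(\chi,j)$.}
\end{equation}

In the quasi-split group, choose $(\chi,j)$ over $F$; for $\GU_6$ take
the pair attached in~\cite{GMZ} to the hyperbolic plane. Let $\bH$ be
the inverse image in $\bM$ of $j(\PGL_2)$. A quaternion algebra $D$
gives a class in $H^1(F,\PGL_2)$, by which we twist all of these data.
We keep the same letters for the twisted objects. Thus
\begin{equation}\label{eq:levi}
 \bH/\bZ=\PGL_1(D),\qquad
 \bM/Z(\bM)=\PGL_1(D)\times\Res_{E/F}\PGL_1(D_E),
\end{equation}
with $\bH/\bZ$ embedded diagonally, and $H\to D^\times/F^\times$ is
onto. Here $D_E=D\otimes_FE$, where $E$ is the quadratic field in
Model~5 and $E=F\times F$ otherwise. Put $\xi=\psi\circ\chi$. In
Models~7 and~8 our $H$ is the product of the group in~\cite{WZ} with
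$Z$; by Schur's lemma this makes no difference to the problem.

\subsection{The anti-involution}

By a \emph{Chevalley automorphism} of $\bG$ we mean an automorphism
that inverts some maximal torus over $F_s$, up to inner automorphisms.
Two of them defined over $F$ differ by an element of $(\bG/\bZ)(F)$,
hence by conjugation from $G$. Write $x\mapsto\bar x$ for the standard
involution of $D$ and of $D_E$.

\begin{lemma}\label{lem:theta}
There is a Chevalley automorphism $\theta$ of order two, defined over
$F$, which is the identity on $\bM_{\mathrm{der}}$ and inversion on
$Z(\bM)$. Put $\tau(g)=\theta(g)^{-1}$ and
$\pi^\star=\pi^\vee\circ\theta$. Then $\tau(P)=P^-$, $\tau(H)=H$,
$\omega\circ\tau=\omega$, and
\begin{equation}\label{eq:star}
 m(\pi^\star,\eta)=m(\pi^\vee,\eta^{-1}).
\end{equation}
\end{lemma}
\begin{proof}
Over $F_s$, let $C$ be the Chevalley involution
$x_\delta(t)\mapsto x_{-\delta}(-t)$, and let $n$ be the product of the
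standard lifts of the three black reflections. Then $C(n)=n$, and
$\Ad(n)\circ C$ acts as required on $\bM$. Its square is conjugation
by $\prod\beta_i^\vee(-1)$, which is central because each link has two
black neighbors. The automorphisms with the required action on $\bM$
form a torsor under $Z(\bM)/\bZ$, and all have order two. This torus is
induced, so the torsor has an $F$-point $\theta$.

As $\theta\circ\rho=-\rho$, we have $\tau(P)=P^-$. Let
$\iota:\SL_1(D)\to\bH$ be the natural map. If $h\in H$ has the class of
$x\in D^\times$, then over $F_s$ we can write
$h=z\,\iota(x/\sqrt{\Nrd x})$ with $z\in\bZ$, and so
$\tau(h)=z\,\iota(\bar x/\sqrt{\Nrd x})$. Since $\bar x$ is conjugate
to $x$ in $D^\times$, the element $\tau(h)$ is conjugate to $h$ in $H$.

The set of black roots is stable under the opposition involution, so
$\bP^-$ is conjugate to $\bP$. By~\eqref{eq:rigid} there is a unique
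$n'\in(\bG/\bZ)(F_s)$ such that $\theta'=\Ad(n')\circ\theta$ preserves
$\bP$ and $\bM$, fixes $j$, and satisfies $\chi\circ\theta'=-\chi$. By
uniqueness $n'$ is rational, so it lifts to $G$. It centralizes $\bH$,
because $\theta$ also fixes $j$. Thus $\theta'(S)=S$ and
$\eta\circ\theta'=\eta^{-1}$, which gives~\eqref{eq:star}.
\end{proof}

On $U^-=\tau(U)$ put $\chi^-=\chi\circ\tau$ and $\xi^-=\psi\circ\chi^-$.
Let $f^-\in\g_1$ be the element with $\chi^-=B(f^-,\cdot)$ on $\uu^-$.

\subsection{Distributions and the Gelfand--Kazhdan criterion}\label{subsec:dist}

We identify distributions on $G$ with generalized functions by a Haar
measure, which $\tau$ preserves. If $F$ is non-Archimedean, we call $J$
\emph{finite} if there is a smooth representation $\Pi$ of finite
length such that $J(\phi)=0$ whenever $\Pi(\phi)=0$. If $F$ is
Archimedean, we regard $G$ as a real Lie group and call $J$
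\emph{finite} if an ideal of finite codimension in the center of the
complexified enveloping algebra annihilates it. In both cases the
finite distributions form a vector space stable under $\tau^*$.

Suppose that a group $L$ acts on a manifold $X$, and that $\Sigma$ is a
submanifold for which $L\times\Sigma\to X$ is a surjective submersion.
Then a generalized function that is equivariant under $L$ has a
restriction to the \emph{slice} $\Sigma$, which determines it. For Nash
data the restriction preserves temperedness. See~\cite[\S2]{JSZ}
and~\cite[Lemma~2.13]{JLX}.

\begin{proposition}[Gelfand--Kazhdan criterion]\label{prop:GK}
Theorem~\ref{thm:symmetry} implies that
$m(\pi,\eta)\,m(\pi^\star,\eta)\le1$ for every irreducible $\pi$.
\end{proposition}
\begin{proof}
We have $\Hom_S(\pi^\star,\eta)=\Hom_{\theta(S)}(\pi^\vee,\eta\circ\theta)$.
For Archimedean $F$ the assertion is then~\cite[Proposition~10.1]{JSZ}.
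For non-Archimedean $F$ we recall the usual argument, to show that it
involves only finite distributions. Let $\ell$ and $\ell'$ be nonzero
equivariant functionals on $\pi$ and $\pi^\vee$. The distribution
$J(\phi)=\ell(\pi(\phi)\ell')$ is finite and satisfies~\eqref{eq:equiv}.
The form $J(\phi_1*\phi_2)$ has left kernel
$\{\phi:\ell\circ\pi(\phi)=0\}$ and right kernel
$\{\phi:\pi(\phi)\ell'=0\}$. As $J$ is $\tau$-invariant, $\tau$
exchanges them. Hence the first does not depend on $\ell$ and the
second does not depend on $\ell'$. By Schur's lemma both functionals
are unique up to scalars.
\end{proof}

\subsection{Functions vanishing on the support}

Let $\Phi$ be an $F$-analytic function on an open subset of $G$. We let
$Y\in\g$ act as a left-invariant vector field, and define the gradient
by $B(\nabla\Phi(x),Y)=(Y\Phi)(x)$. If $\Phi$ is pulled back from
$G/P^-$, then $\nabla\Phi(x)\in\uu^-$.

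\begin{proposition}\label{prop:support}
Let $J$ be a finite distribution, let $g\in\supp J$, and let $\Phi$ be
an analytic function near $g$ that vanishes on $\supp J$.
\begin{enumerate}
\item[(A)] The element $\nabla\Phi(g)$ is nilpotent.
\item[(B)] If $J(xv)=\xi^-(v)J(x)$ for $v\in U^-$, and $\Phi$ is pulled
back from $G/P^-$, then $\chi^-(\nabla\Phi(g))=0$.
\end{enumerate}
\end{proposition}

The proof is given in Sections~\ref{sec:padic} and~\ref{sec:real}. For
$p$-adic fields, part (A) is in substance the result
of~\cite{AGS} in the form used in~\cite{AGK}. The two parts combine as
follows.

\begin{corollary}\label{cor:support}
In the situation of \textup{(B)}, the image of $[f^-,\nabla\Phi(g)]$ in
$\pp^-/\uu^-$ is nilpotent.
\end{corollary}
\begin{proof}
By (B), applied at each point of the support near $g$, the function
$\Psi=f^-\Phi=\chi^-(\nabla\Phi)$ vanishes on $\supp J$. By (A),
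$\nabla\Psi(g)$ is nilpotent. For $Y\in\pp^-$ we have $Y\Phi=0$, so
\[
 Y\Psi=[Y,f^-]\Phi=B\bigl([f^-,\nabla\Phi],Y\bigr).
\]
Thus $\nabla\Psi(g)$ is congruent modulo $\uu^-$ to the element
$[f^-,\nabla\Phi(g)]$ of $\pp^-$.
\end{proof}

\section{Orbit decomposition}\label{sec:orbits}

In this section we assume Proposition~\ref{prop:support}. We first give
a criterion for a point to lie in the open cell. We then verify it at a
point of the support, and finally prove the symmetry on the open cell.

\subsection{The parabolic double coset decomposition}

\begin{lemma}\label{lem:roots}
Let $\mu$ be a Weyl conjugate of $\rho$. Suppose that
$\langle\delta,\mu\rangle\ge0$ whenever $\delta$ is a black root, a free
root, or the sum of a link and an adjacent black root. Call a link
$\alpha$ \emph{negative} if $\langle\alpha,\mu\rangle<0$. Then
$\langle\beta,\mu\rangle=0$ for each black root $\beta$ that is not
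adjacent to a negative link.
\end{lemma}
\begin{proof}
If no link is negative, then $\mu$ is dominant, so $\mu=\rho$. The
assertion is also clear for an isolated black root. After reversing
the chain if necessary, the remaining case is that of a connected
diagram in which $\alpha_1$ is negative, $\alpha_2$ is not, and
$\beta=\beta_3$.

Let $R$ consist of $\alpha_1$, the chain of free roots attached to it
if there is one, and $\beta_1$ if it is longer than $\alpha_1$. Choose
$w$ in the Weyl group $W_R$ such that $w\mu$ is nonnegative on $R$. The
group $W_R$ fixes every simple root outside $R\cup\{\beta_1,\beta_2\}$.
If $R$ is a chain $\alpha_1,\gamma_1,\dots,\gamma_k$ of type $A$, the
$W_R$-orbit of $\beta_i$, for $i=1,2$, consists of
\[
 \beta_i\quad\text{and}\quad
 \beta_i+\alpha_1+\gamma_1+\dots+\gamma_l\qquad(0\le l\le k).
\]
If $R=\{\alpha_1,\beta_1\}$ has type $C_2$, the orbit of $\beta_2$
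consists of
\[
 \beta_2,\quad\beta_2+\alpha_1,\quad(\beta_2+\alpha_1)+\beta_1,\quad
 (\beta_2+\alpha_1)+(\alpha_1+\beta_1).
\]
By hypothesis $\mu$ is nonnegative on all of these roots. Hence $w\mu$
is dominant and equals $\rho$. Since $w$ fixes $\beta_3$, we get
$\langle\beta_3,\mu\rangle=\langle\beta_3,\rho\rangle=0$.
\end{proof}

For $g\in G$ put
\[
 \bP_1=g^{-1}\bP g,\qquad\chi_1=\chi\circ\Ad(g),\qquad
 \bP_2=\bP^-,\qquad\chi_2=\chi^-.
\]
Then $g\in O$ if and only if $\bP_1$ and $\bP_2$ are opposite. Choose a
maximal $F$-torus $\bT$ of $\bG$ in $\bP_1\cap\bP_2$. For $k=1,2$, let
$\bM_k$ be the Levi factor of $\bP_k$ containing $\bT$, let $\uu_k$ be
the nilradical of $\pp_k$, and let $\rho_k$ be the cocharacter that
plays the role of $\rho$ for $(\bP_k,\bM_k)$. Both $\chi_k$ are generic,
and $-\rho_2$ is a Weyl conjugate of $\rho_1$.

The pair $(\rho_1,\rho_2)$ defines a bigrading $\g=\bigoplus\g_{i,j}$.
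Let $f_1\in\g_{-1,*}$ and $f_2\in\g_{*,-1}$ represent $\chi_1$ and
$\chi_2$ with respect to $B$. Note that $f_2\equiv f^-$ modulo $\pp_2$.
The condition
\begin{enumerate}
\item[(a)] $\chi_1$ and $\chi_2$ vanish on $\uu_1\cap\uu_2$
\end{enumerate}
says that $f_1\in\g_{-1,\ge0}$ and $f_2\in\g_{\ge0,-1}$. It implies that
$[f_1,y]\in\g_{0,\ge1}\subset\uu_2$ for $y\in\g_{1,\ge1}$. So we can
consider a second condition:
\begin{enumerate}
\item[(b)] for every $y\in\g_{1,\ge1}$, the image of $[f_2,[f_1,y]]$ in
$\pp_2/\uu_2$ is nilpotent.
\end{enumerate}

\begin{proposition}\label{prop:opposite}
If \textup{(a)} and \textup{(b)} hold, then $g\in O$.
\end{proposition}
\begin{proof}
Nilpotence is a Zariski closed condition and $F$ is infinite, so (b)
persists over $\bar F$, where we now work. Let $\bar f_2$ be the
component of $f_2$ in $\g_{0,-1}$. We first show that $\bar f_2=0$.

Put $\mu=-\rho_2$, and choose simple roots adapted to $\bP_1$ so that
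$\mu$ is nonnegative on the black roots $\beta_i$. By (a), $\chi_1$
vanishes on the root spaces of $\uu_1$ on which $\mu$ is negative. So
$\mu$ is nonnegative on the free roots. If $\mu$ were negative on
$\alpha+\beta$, for a link $\alpha$ and a black neighbor $\beta$, it
would be negative on $\alpha$ as well, and the matrix~\eqref{eq:matrix}
for $\chi_1$ would have a zero row or column. Thus
Lemma~\ref{lem:roots} applies to $\mu$. Write
$\bar f_2=\sum d_ie_{\beta_i}$, where $d_i=0$ unless
$\langle\beta_i,\mu\rangle=1$. By the lemma, $d_i=0$ if $\beta_i$ is
not adjacent to a negative link.

Let $\alpha$ be a negative link, with black neighbors $\beta_i$ and
$\beta_k$. Then $e_\alpha\in\g_{1,\ge1}$ and $\chi_1(e_\alpha)=0$. So
the two off-diagonal entries of~\eqref{eq:matrix} are nonzero. The
element $[f_1,e_\alpha]$ of $\mm_1$ pairs with $X\in\mm_1$ to give
$\chi_1([e_\alpha,X])$. It follows that
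\[
 [f_1,e_\alpha]=c_ie_{-\beta_i}+c_ke_{-\beta_k},\qquad c_ic_k\ne0.
\]
The component of $[f_2,[f_1,e_\alpha]]$ in $\mm_2$ lies in the parabolic
subalgebra $\g_{\ge0,0}$, and it is nilpotent by (b). Its projection to
the Levi factor $\g_{0,0}$ is therefore nilpotent too. This projection
is
\[
 c_id_i[e_{\beta_i},e_{-\beta_i}]+c_kd_k[e_{\beta_k},e_{-\beta_k}],
\]
which lies in the Lie algebra of $\bT$ and so must vanish. Evaluating
$\beta_i$ and $\beta_k$ on it gives $d_i=d_k=0$, since $2\ne0$ in $F$.
Hence $\bar f_2=0$.

Now put $\nu=-\rho_1$, and choose simple roots adapted to $\bP_2$ so
that $\nu$ is nonnegative on the black roots. As $f_2\in\g_{\ge1,-1}$,
the form $\chi_2$ vanishes on the root spaces of $\uu_2$ on which
$\nu\le0$. Arguing as before, we find that $\nu\ge1$ on every free root
and on every sum of a link and a black neighbor. Let
\[
 \nu_0=\nu-\tfrac12\sum_{\beta\text{ black}}\langle\beta,\nu\rangle\beta^\vee.
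\]
Then $\nu_0$ vanishes on the black roots and agrees with $\nu$ on the
free roots. For a link $\alpha$ with black neighbors $\beta,\beta'$,
\[
 \langle\alpha,\nu_0\rangle=\tfrac12\langle\alpha+\beta,\nu\rangle
 +\tfrac12\langle\alpha+\beta',\nu\rangle\ge1.
\]
So $\nu_0-\rho_2$ is dominant. For a Weyl-invariant inner product on
the cocharacters of $\bT/\bZ$, dominant elements pair nonnegatively,
and the black coroots are orthogonal to $\rho_2$. Hence
$(\nu,\rho_2)=(\nu_0,\rho_2)\ge(\rho_2,\rho_2)$. Since $\nu$ and
$\rho_2$ have the same length, $\nu=\rho_2$. Thus $\bP_1$ and $\bP_2$
are opposite.
\end{proof}

\subsection{Distributions on the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Suppose that $J\ne0$. Among the finitely many
$\bP\times\bP^-$-orbits in $\bG$ that meet $\supp J$, let $\mathbf C$
have maximal dimension, and take $g\in\mathbf C\cap\supp J$. Near $g$
the support lies in the submanifold $PgP^-=gP_1P_2$, whose tangent
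space at $g$ is $g(\pp_1+\pp_2)$. Let $\Sigma$ be the image of this
submanifold in $G/P^-$. We verify (a) and (b) at $g$.

Each $n\in\uu_1\cap\uu_2=(\pp_1+\pp_2)^\perp$ is the gradient at $g$ of
a local function on $G/P^-$ that vanishes on $\Sigma$.
Proposition~\ref{prop:support}(B) gives $\chi_2(n)=0$. The same
argument for $\tau^*J$ at $\tau(g)$ gives $\chi_1(n)=0$. This proves
(a), and it does so at every point $x$ of the support near $g$. In
particular, $\chi$ vanishes on $\uu\cap\Ad(x)\uu^-$ for all such $x$.

The map $P_1\to\Sigma$, $p\mapsto gpP^-$, is a submersion. Choose a
local analytic section $s$ with $s(gP^-)=1$. For $y\in\g_{1,\ge1}$
define a function on $\Sigma$ near $gP^-$ by
\[
 \Phi(xP^-)=\chi_1\bigl(\Ad(s(xP^-))\,y\bigr).
\]
We have $\uu\cap\Ad(x)\uu^-=\Ad(g\,s(xP^-))(\uu_1\cap\uu_2)$. So $\Phi$
vanishes on the image of $\supp J$.

Let $X\in\pp_1$. The differential of $s$ sends the tangent vector
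defined by $X$ to an element of $X+\pp_1\cap\pp_2$. The algebra
$\pp_1\cap\pp_2$ preserves $\uu_1\cap\uu_2$, on which $\chi_1$ vanishes.
Hence the derivative of $\Phi$ in this direction is
\[
 \chi_1([X,y])=-B([f_1,y],X).
\]
Since $[f_1,y]\in\uu_2$, we can extend $\Phi$ to a neighborhood of
$gP^-$ in $G/P^-$ so that $\nabla\Phi(g)=-[f_1,y]$.
Corollary~\ref{cor:support} now gives (b).

By Proposition~\ref{prop:opposite}, $g\in O$. This contradicts the
vanishing of $J$ on $O$.
\end{proof}

\subsection{Distributions on the open cell}

\begin{lemma}\label{lem:pairs}
Let $V$ be a nondegenerate quadratic space of dimension three over $F$.
Every $\SO(V)$-invariant distribution on $V^2$, tempered if $F$ is
Archimedean, is $\OO(V)$-invariant.
\end{lemma}
\begin{proof}
The Archimedean case is contained in~\cite[Proposition~1.5]{JSZ}. The
non-Archimedean case goes back to~\cite[\S4]{Prasad}; we give a proof
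that allows positive characteristic. Let $T$ transform under $\OO(V)$
by the determinant. An orbit whose stabilizer contains a reflection
carries no such distribution, since modular characters are positive.
By Bernstein's localization principle~\cite[\S1.4]{Bernstein}, we may
assume that $T$ is supported on the pairs with a given Gram matrix.
After a linear change of the two vectors, this matrix is $\diag(a,b)$,
with $a\ne0$ unless $a=b=0$.

If $ab\ne0$, these pairs form at most one orbit, and the stabilizer
contains a reflection. If $a=b=0$, the nonzero pairs are $(sv,tv)$ with
$v$ isotropic. Localizing over $[s:t]\in\mathbb P^1(F)$ gives single
orbits. Their stabilizers contain the reflection in a non-isotropic
vector of $v^\perp$, and the origin is also fixed by a reflection.

If $a\ne0=b$, Frobenius descent~\cite[\S1.5]{Bernstein} allows us to
fix the first vector $v$. We obtain a distribution on the null cone of
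$v^\perp$ that transforms under $\OO(v^\perp)$ by the determinant. The
cone is a point or the cross $xy=0$. On the punctured cross the
distribution has the form $c\,(d^\times x-d^\times y)$. Let $\varpi$ be
a uniformizer. Invariance under
$(x,y)\mapsto(\varpi x,\varpi^{-1}y)$, tested on the indicator function
of the integral points, gives $2c=0$. So the support is at the origin,
and the distribution is zero.
\end{proof}

\begin{proposition}\label{prop:open}
Let $J$ be a generalized function on $O$, tempered if $F$ is
Archimedean, which satisfies~\eqref{eq:equiv} and $\tau^*J=-J$. Then
$J=0$.
\end{proposition}
\begin{proof}
Since $O\simeq U\times M\times U^-$, we have
$J(ua\tau(u'))=\xi(u)\xi(u')T(a)$ for a generalized function $T$ on
$M$. It is odd under $\tau$ and equivariant under $H$ on both sides. As
$\omega\circ\tau=\omega$, it is invariant under conjugation by $H$. Let
$\bM'$ be the kernel of the projection of $\bM$ to the first factor
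in~\eqref{eq:levi}. Then $M=HM'$, and $M'$ is a slice stable under
$\tau$ and under conjugation by $H$. So it suffices to show that the
restriction $T'$ of $T$ to $M'$ vanishes near each point $a_0\in M'$.

Choose $x_0\in D_E^\times$ with the same image as $a_0$ in
$D_E^\times/E^\times$. Put $c=\Nrd x_0$ and
$X_c=\{x\in D_E:\Nrd x=c\}$. Let
$\iota:\Res_{E/F}\SL_1(D_E)\to\bM'$ be the natural map, and define
\[
 q:Z(\bM)(F)\times X_c\longrightarrow M',\qquad
 q(z,x)=z\,a_0\,\iota(x_0^{-1}x).
\]
This is a submersion, because $\SL_2\to\PGL_2$ is \'etale, and its image
contains $a_0$. Over $F_s$ we can write $a_0=z_0\,\iota(x_0/\sqrt c)$
with $z_0\in Z(\bM)$, so that $q(z,x)=zz_0\,\iota(x/\sqrt c)$. Hence, if
$h\in H$ has the class of $d\in D^\times$,
\[
 h\,q(z,x)\,h^{-1}=q(z,dxd^{-1}),\qquad\tau(q(z,x))=q(z,\bar x).
\]

Pair $q^*T'$ with a test density in the variable $z$. Multiply the
result by the Leray measure $|dx/d\Nrd|$ on $X_c$, and push it forward
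along the closed embedding $X_c\subset D_E$. We obtain a distribution
on $D_E$ that is invariant under conjugation by $D^\times$ and odd under
$x\mapsto\bar x$. It is tempered in the Archimedean case, since all the
maps involved are Nash.

Let $V$ be the space of elements of trace zero in $D$. Then
$D_E\simeq E\oplus V^2$. The group $D^\times$ fixes $E$ and acts on $V$
through the whole of $\SO(V)$. The map $x\mapsto\bar x$ fixes $E$ and
acts on $V$ by $-1$, which lies in $\OO(V)$. By Lemma~\ref{lem:pairs}
our distribution vanishes. Thus $q^*T'=0$, and $T'$ vanishes near $a_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
The distribution $J-\tau^*J$ is finite, odd, and
satisfies~\eqref{eq:equiv}. It vanishes on $O$ by
Proposition~\ref{prop:open}, and hence everywhere by
Theorem~\ref{thm:cell}.
\end{proof}

\begin{corollary}\label{cor:product}
For every irreducible $\pi$,
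\[
 m(\pi,\eta)\,m(\pi^\vee,\eta^{-1})=m(\pi,\eta)\,m(\pi^\star,\eta)\le1.
\]
In particular, $m(\pi,\eta)\le1$ if $\pi^\star\simeq\pi$ or if $\pi$ is
unitarizable.
\end{corollary}
\begin{proof}
The inequality follows from Proposition~\ref{prop:GK}
and~\eqref{eq:star}. Suppose that $\pi$ is unitarizable and
$m(\pi,\eta)\ne0$. Then $\omega$ is unitary on $Z$, and hence on $H$,
because $D^\times/F^\times$ has no nontrivial positive character.
Complex conjugation now gives $m(\pi,\eta)=m(\pi^\vee,\eta^{-1})$.
\end{proof}

\section{Multiplicity one over a non-Archimedean local field}\label{sec:padic}

In this section $F$ is non-Archimedean, with uniformizer $\varpi$. To
prove Proposition~\ref{prop:support}, we multiply a test function by a
rapidly oscillating factor that equals one on the support. The product
is a translate of a character of a compact open subgroup, and this
character cannot occur in a fixed representation.

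\subsection{Characters of small subgroups}

The action of $\mathbb G_m$ through $\pm\rho$ contracts $\bU$ and
$\bU^-$ to the identity. Choosing homogeneous coordinates gives
$\rho$-equivariant isomorphisms of varieties $\epsilon^+:\uu\to\bU$ and
$\epsilon^-:\uu^-\to\bU^-$ with differential the identity. In
characteristic zero one can take the exponential map. Choose also an
analytic chart $\epsilon^0$ of $M$ at $1$ with differential the
identity. For small $Y=Y^++Y^0+Y^-\in\uu\oplus\mm\oplus\uu^-$ put
\[
 \epsilon(Y)=\epsilon^+(Y^+)\,\epsilon^0(Y^0)\,\epsilon^-(Y^-).
\]

Fix a graded lattice $\Lambda\subset\g$, and let $\Lambda^\perp$ be its
dual with respect to $\psi\circ B$. In this chart the group law is
addition up to terms of second order. So $K_r=\epsilon(\varpi^r\Lambda)$
is a compact open subgroup for large $r$. If $c$ is fixed, $X$ lies in a
fixed compact subset of $\g$, and $r$ is large, then
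\[
 \psi_{X,r}(\epsilon(Y))=\psi\bigl(\varpi^{-r}B(X,Y)\bigr)
\]
is a character of $K_{r-c}$. We extend it by zero to a test function on
$G$. The constants implied by $O(\cdot)$ below may depend on $c$, but
not on $r$. The next lemma is a variant of an argument of
Howe~\cite{Howe}; compare~\cite{AGS}.

\begin{lemma}\label{lem:howe}
Let $\Pi$ be a smooth representation of finite length, and suppose that
$X_0\in\g$ is not nilpotent. There are an integer $c$ and a compact
neighborhood $\mathcal V$ of $X_0$ such that, for all large $r$,
$\Pi(\psi_{X,r})=0$ for every $X\in\mathcal V$.
\end{lemma}
\begin{proof}
The set of nilpotent elements is closed. Choose $c$ so that
$\mathcal V=X_0+\varpi^c\Lambda^\perp$ contains none of them. Choose a
compact open subgroup $K$ whose fixed vectors generate $\Pi$. If
$\Pi(\psi_{X,r})\ne0$, this operator is nonzero on some translate of a
$K$-fixed vector. Then $\psi_{X,r}$ is trivial on
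$K_{r-c}\cap gKg^{-1}$ for some $g\in G$.

Let $P_0$ be a minimal parabolic subgroup. By the Cartan decomposition,
$G=\mathcal CA^+\mathcal C$, where $\mathcal C$ is compact and $A^+$ is a
chamber of a maximal split torus, chosen so that conjugation by its
inverses is bounded on compact subsets of $P_0$. It follows that there
is an open subgroup $K''$, independent of $g$, such that
$gKg^{-1}\supset K''\cap P'$ for some $P'=kP_0k^{-1}$ with
$k\in\mathcal C$. For large $r$, the character $\psi_{X,r}$ is therefore
trivial on $K_{r-c}\cap P'$.

For each $Y\in\varpi^{r-c}\Lambda\cap\pp'$, the group $K_{r-c}\cap P'$
contains an element $\epsilon(Y+O(\varpi^{2r}))$. The estimate is
uniform because $k$ lies in a compact set. So $\psi(B(X,\cdot))$ is
trivial on $\varpi^{-c}\Lambda\cap\pp'$ when $r$ is large. By duality,
$X\in(\pp')^\perp+\varpi^c\Lambda^\perp$. But $(\pp')^\perp$ is the
nilradical of $\pp'$, so $X\notin\mathcal V$.
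\end{proof}

\subsection{Proof of Proposition~\ref{prop:support}}

Let $\Pi$ be a representation as in the definition of finiteness for
$J$. By Lemma~\ref{lem:howe}, $J$ annihilates all left and right
translates of the functions $\psi_{X,r}$ considered there.

\emph{Part \textup{(A)}.}
Suppose that $X_0=\nabla\Phi(g)$ is not nilpotent, and take $c$ and
$\mathcal V$ from the lemma. For $x$ in a small neighborhood of $g$ we
have $\nabla\Phi(x)\in\mathcal V$. For large $r$, Taylor's formula gives
\[
 \psi\bigl(\varpi^{-r}(\Phi(xk)-\Phi(x))\bigr)=\psi_{\nabla\Phi(x),r}(k),
 \qquad k\in K_{r-c}.
\]
So $J$ annihilates $\psi(\varpi^{-r}\Phi)\,1_{xK_{r-c}}$. This function
agrees with $1_{xK_{r-c}}$ on $\supp J$, and thus $J(1_{xK_{r-c}})=0$.
These indicator functions span the test functions supported near $g$.
This contradicts $g\in\supp J$.

\emph{Part \textup{(B)}.}
Let $n(x)$ be the component of $\nabla\Phi(x)$ in $\g_{-1}$, and put
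$X(x)=n(x)-f^-$. Then
\[
 B(X(x),X(x))=-2\chi^-(\nabla\Phi(x)).
\]
Suppose that this is nonzero at $g$. Then $X_0=X(g)$ is not nilpotent.
Take $c$ and $\mathcal V$ from the lemma, and let $x$ run over a
neighborhood of $g$ in $gP$ so small that $X(x)\in\mathcal V$.

Let $t\in G$ lift $\rho(\varpi^r)$, so that $\Ad(t)$ acts on $\g_i$ by
$\varpi^{ri}$. The group $K'=tK_{r-c}t^{-1}$ is the product of
$K'\cap P$ and $K'\cap U^-$, and the groups $K'\cap P$ shrink to the
identity as $r\to\infty$. For $Y\in\varpi^{r-c}\Lambda$ write
$t\epsilon(Y)t^{-1}=pv$ with $p\in P$ and $v\in U^-$. If $Y_1$ is the
component of $Y$ in $\g_1$, then
\[
 \Ad(t)Y^+=\varpi^rY_1+O(\varpi^{3r}),\qquad\varpi^rY_1=O(\varpi^{2r}).
\]
Since $\Phi$ is right $M$-invariant and $\epsilon^\pm$ are equivariant,
we obtain
\begin{align*}
 \Phi(xp)-\Phi(x)&=\varpi^rB(n(x),Y)+O(\varpi^{3r}),\\
 \chi^-(v)&=\varpi^{-r}B(f^-,Y),
\end{align*}
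uniformly in $x$. Define a test function supported on $xK'$ by
\[
 \phi(xpv)=\psi\bigl(\varpi^{-2r}\Phi(xp)\bigr)\,\xi^-(v)^{-1}.
\]
For large $r$, the two formulas show that
\[
 \phi(xtkt^{-1})=\psi\bigl(\varpi^{-2r}\Phi(x)\bigr)\,\psi_{X(x),r}(k),
 \qquad k\in K_{r-c}.
\]
Hence $J(\phi)=0$.

On the open set $gPU^-\simeq gP\times U^-$ we have $J=T\otimes\xi^-$ for
a distribution $T$ on $gP$, and $\Phi$ vanishes on $\supp T$ near $g$.
So $J(\phi)$ is a positive multiple of $T(1_{x(K'\cap P)})$. This number
is therefore zero for all $x$ near $g$ and all large $r$. Thus $T$, and
with it $J$, vanishes near $g$, which is a contradiction.\qed

\subsection{The multiplicity bound}

Corollary~\ref{cor:product} proves Theorem~\ref{thm:main} for
unitarizable $\pi$, and so for split $E_7$. The next two propositions
cover all the other non-Archimedean cases.

\begin{proposition}
If $D$ is a division algebra and the model is not Model~5, then
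$m(\pi,\eta)\le1$ for every irreducible $\pi$.
\end{proposition}
\begin{proof}
By~\eqref{eq:levi}, $P$ is a minimal parabolic subgroup and $H/Z$ is
compact. We may assume that $Z$ acts on $\pi$ by $\omega$. After
twisting $\pi$ and $\omega$ by a positive character of $G$, we may also
assume that $\omega$ is unitary. On representations with central
character $\omega|_Z$, the functor of $(S,\eta)$-coinvariants is exact.
Now $\pi$ is a subquotient of $I(\sigma)=\Ind_Q^G\sigma$, where $Q=LN$
contains $P^-$, $L$ contains $M$, and $\sigma$ is irreducible and
supercuspidal. Hence $m(\pi,\eta)\le m(I(\sigma),\eta)$.

We compute the twisted Jacquet module of $I(\sigma)$ as Rodier does
in~\cite{RodierWh}. Filter $I(\sigma)$ by the finitely many double
cosets $QwU$. If $QwU$ is not open, then $U\cap w^{-1}Nw$ contains the
root subgroup of a simple relative root. The generic character $\xi$ is
nontrivial on that subgroup, so this double coset contributes nothing.
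The open double coset gives
\[
 I(\sigma)_{U,\xi}\simeq\sigma_{U\cap L,\xi}
\]
as $H$-modules; the modular characters involved are trivial on $H$.

For $\nu\in X^*(\mathbf L/\bZ)\otimes\C$, the unramified character
$|\cdot|^\nu$ of $L$ is trivial on $H$. So
$m(I(\sigma\otimes|\cdot|^\nu),\eta)$ does not depend on $\nu$. Choose
$\nu$ so that $\sigma\otimes|\cdot|^\nu$ is unitary and is fixed by no
nontrivial element of $N_G(L)/L$. The induced representation is then
unitarizable, and it is irreducible
by~\cite[Proposition~IV.2.2]{Waldspurger}. Its multiplicity is at most
one by Corollary~\ref{cor:product}.
\end{proof}

\begin{proposition}
In Model~5, and in Models~4 and 6--9 with $D$ split,
$\pi^\star\simeq\pi$ for every irreducible $\pi$. Hence
$m(\pi,\eta)\le1$.
\end{proposition}
\begin{proof}
We show that each $g\in G$ is conjugate to $\tau(g)$. By
\cite[Theorem~6.13 and \S6.15]{BZ}, every conjugation-invariant
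distribution is then $\tau$-invariant, so $\pi$ and $\pi^\star$ have the
same character. It is enough to find a Chevalley automorphism over $F$
that sends $g$ to $g^{-1}$, and we may treat each factor of $G$
separately. For $\GL_n$ this follows because a matrix is conjugate to
its transpose.

Let $g$ be a similitude of a Hermitian, symplectic or quadratic space
$V$, with multiplier $\lambda=\lambda(g)$. By Roche and
Vinroot~\cite[Theorem~A]{RV}, $g=hh'$, where $h$ is an anti-unitary
involution and $h'^2=\lambda$. In the quadratic case, anti-unitary
means orthogonal. The automorphism
$x\mapsto\lambda(x)^{-1}hxh^{-1}$ sends $g$ to $g^{-1}$. It is a
Chevalley automorphism for $\GU$ and $\GSp$. For $\GSO_8$ and
$\GSO_{12}$ it is one provided that $\det h=1$.

It remains to arrange that $\det h=1$ when $g\in\GSO(V)$ and
$4\mid\dim V$. Suppose first that $\lambda$ is a square. Then $g$ is a
scalar multiple of an element of $\SO(V)$. In these dimensions each
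element of $\SO(V)$ is a product of two involutions in
$\SO(V)$~\cite{KN}, so we can choose $h\in\SO(V)$.

Suppose that $\lambda$ is not a square. Over $\bar F$ write
$V=V_+\perp V_-\perp V'$, where $V_\pm$ are the generalized eigenspaces
of $g$ for $\pm\sqrt\lambda$. As $hgh^{-1}=\lambda g^{-1}$, the map $h$
preserves the three summands. The spaces $V_\pm$ are Galois conjugate,
so $h$ has the same determinant on both. Their common dimension is even
because $g$ is proper, and thus $4\mid\dim V'$. On $V'$ the map $h$
exchanges the generalized eigenspaces for $a$ and $\lambda/a$, hence two
complementary Lagrangian subspaces. Its determinant there is
$(-1)^{\dim V'/2}=1$. So $\det h=1$.
\end{proof}

\section{Multiplicity one over an Archimedean local field}\label{sec:real}

Now $F=\R$ or $\C$, and $\psi(t)=e^{i\Ree(\kappa t)}$ with
$\kappa\in F^\times$. We regard $\g$ as a real Lie algebra with the
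invariant form $\Ree B$. We use the following lemma of Shalika, as
stated in~\cite[Lemma~2.2]{JSZ}. Let $Y$ be a submanifold, let
$\mathcal D_1$ be a differential operator of positive order whose
principal symbol has nowhere vanishing normal part along $Y$, and let
$\mathcal D_2$ be tangential to $Y$. Then $\mathcal D_1+\mathcal D_2$
annihilates no nonzero distribution supported in $Y$.

\subsection{Proof of Proposition~\ref{prop:support}}

\emph{Part \textup{(A)}.}
Suppose that $X=\nabla\Phi(g)$ is not nilpotent. Then some homogeneous
invariant real polynomial $p$ on $\g$, of positive degree, satisfies
$p(X)\ne0$. Let $\mathcal D$ be a bi-invariant operator with principal
symbol $p$. Since $J$ is finite, it is annihilated by a monic
polynomial in $\mathcal D$ of positive degree. Near $g$ the support of
$J$ lies in the smooth hypersurface $\Ree\Phi=0$, whose conormal vector
at $g$ is $X$. Shalika's lemma shows that $J$ vanishes near $g$, a
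contradiction.

\emph{Part \textup{(B)}.}
Let $\Omega$ be the Casimir operator of $\Ree B$. Choose a homogeneous
real basis $(X_k)$ of $\uu$, and let $(Y_k)$ be the dual basis of
$\uu^-$. Then
\[
 \Omega=2\sum_kX_kY_k+\mathcal D_M,
\]
where $\mathcal D_M$ lies in the enveloping algebra of $\mm$. If
$J'(xv)=\xi^-(v)J'(x)$ for $v\in U^-$, then
$Y_kJ'=i\Ree B(\kappa f^-,Y_k)\,J'$. Consequently
\begin{equation}\label{eq:casimir}
 \Omega J'=(2i\mathcal X+\mathcal D_M)J',
\end{equation}
where $\mathcal X$ is the real left-invariant vector field defined by
$\kappa f^-$.

Suppose that $\chi^-(\nabla\Phi(g))\ne0$. After multiplying $\Phi$ by a
scalar, we may assume that $\mathcal X(\Ree\Phi)(g)\ne0$. Near $g$ the
equation $\Ree\Phi=0$ then defines a smooth hypersurface, which contains
$\supp J$ and is transverse to $\mathcal X$. The operator $\mathcal D_M$
is tangential to it, because $\Phi$ is right $M$-invariant. Let $J'$ be
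equivariant as above, with $\supp J'\subset\supp J$, and let $a\in\C$.
By~\eqref{eq:casimir} and Shalika's lemma, if $(\Omega-a)J'$ vanishes
near $g$, then so does $J'$. The operators $\Omega-a$ preserve this
class of distributions, and some product of them annihilates $J$.
Removing the factors one at a time shows that $J$ vanishes near $g$,
a contradiction.\qed

\subsection{The multiplicity bound}

Let $\pi$ be an irreducible Casselman--Wallach representation of $G$.
If $F=\R$, Adams~\cite[Theorem~1.2 and Corollary~1.4]{Adams} provides,
for every connected reductive group, a Chevalley involution $C$ defined
over $\R$ such that $\pi^\vee\simeq\pi\circ C$. It differs from $\theta$
by conjugation from $G$, so $\pi^\star\simeq\pi$. If $F=\C$, every
semisimple element $g$ is conjugate to $\tau(g)$. Then $\pi$ and
$\pi^\star$ have the same character, and again $\pi^\star\simeq\pi$. In
both cases Corollary~\ref{cor:product} gives $m(\pi,\eta)\le1$. This
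completes the proof of Theorem~\ref{thm:main}.

\end{document}
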